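\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HoTT}{\textsf{HoTT}}
\newcommand{\Clo}{\textsf{CloHoTT}}
\newcommand{\M}{\mathbb M}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\Psh}{\mathrm{PSh}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\operatorname{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\U}{\mathsf U}
\newcommand{\Clk}{\mathrm{Clk}}
\newcommand{\clock}{\mathsf{clock}}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\earlier}{{\blacktriangleleft}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\refl}{\mathsf{refl}}
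\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}

\title{Guarded recursion with clocks is conservative\\ over homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that guarded recursion with multiple clocks is a conservative extension of homotopy type theory. The extension has later modalities with ticks, guarded fixed points, clock quantification, clock irrelevance for all types, and a hierarchy of univalent universes indexed by sets of clocks. Every statement of homotopy type theory proved with their help has a proof without them. This remains true when arbitrary axioms about clock-free types are added to both theories.

The proof builds a homotopical version of the presheaf model of Bizjak and M{\o}gelberg over an arbitrary model of homotopy type theory, including the syntactic one. Coherent presheaves involve an infinite amount of data, and such a model need not have infinite limits. We show that clock irrelevance removes this obstacle: over each time object, the presheaves that are invariant under clock introduction have a finite description in the base theory.
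\end{abstract}

\section{Introduction}

A dependent type theory can serve as a logic only if it restricts recursion. For coinductive types such as streams, the usual restriction is a syntactic check of productivity. Guarded recursion (Nakano 2000) replaces the check by a typing discipline. One adds a modality $\later$ for data that arrives after one step of computation, a map $\nxt:A\to\later A$, and a fixed point of $f\circ\nxt$ for every $f:\later A\to A$. On a universe, such fixed points solve type equations like $\mathsf{Str}\simeq\Nat\times\later\mathsf{Str}$, even when the unknown occurs negatively. This has made guarded recursion a standard tool for modelling programming languages (Birkedal et al.\ 2012).

Atkey and McBride (2013) index the modality by clocks $\kappa$ and allow quantification over them. The type $\forall\kappa.\mathsf{Str}^\kappa$ is then the ordinary coinductive type of streams. Clock quantification thus leads from guarded constructions back to ordinary mathematics. The final theorem of a development, for example that a functor has a final coalgebra, often mentions no clocks at all.

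Guarded dependent type theory (Bizjak et al.\ 2016) combines these ideas with dependent types, and Bizjak and M{\o}gelberg (2020) justified it by a model in presheaves over a category of time objects. Two features of their model are essential here. All types are invariant under the introduction of new clocks, which validates the clock irrelevance axiom. Universes are indexed by finite sets of clocks, so that they too are invariant.

\subsection{Eliminating clocks}

Suppose that a statement of ordinary type theory has been proved using clocks. The presheaf model shows that the statement is true of sets. It does not show that ordinary type theory proves it, or that it holds in the other models of that theory. The additional rules are far from being abbreviations: they introduce new universes, and they contradict excluded middle for types that depend on a clock.

We prove that the use of clocks can nevertheless be eliminated. Our base theory is homotopy type theory (Univalent Foundations Program 2013) with any list of further axioms. Theorem~\ref{thm:main} says that every term of a type of the base theory that is constructed using clocks has a counterpart in the base theory. Moreover, each property of the term that can be stated in the base theory and proved using clocks can be proved of the counterpart without them. On the way we construct a model of guarded recursion with multiple clocks over \emph{every} small model of homotopy type theory.

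\subsection{A model over the syntax}

The obvious strategy is to carry out the presheaf construction inside the base theory. But a presheaf of types that are not sets comes with infinitely many coherence conditions, and no general way of collecting these in a single type is available. Since the category of time objects contains the category of finite sets, its presheaves are at least as complicated as simplicial types. Presheaves of sets do not suffice, because univalent universes are not sets. If one instead forms presheaves externally, then clock quantification and function types become infinite limits, which the syntax does not have.

We combine the two approaches. Presheaves are formed externally, with all their coherences, but the time left on a clock is a \emph{term} of type $\Nat$ of the base theory. We keep only those invariant presheaves whose values are represented by types of the base theory.

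The main step is to show that these are closed under the type formers. An invariant presheaf over a time object involves only the finitely many clocks of that object, and they can be synchronised in only finitely many ways. The resulting indexing poset is a finite colimit of products of finite posets and intervals of natural numbers. A diagram on such an interval is determined by its one-step maps. The coherence data therefore stop in a finite dimension. This dimension depends on the number of clocks, but each universe is indexed by a finite set of clocks, so no uniform bound is needed.

\subsection{Related work}

Time objects, the treatment of clock irrelevance by orthogonality, and the construction of universes by restriction to a set of clocks are all taken from Bizjak and M{\o}gelberg (2020). Ticks are due to Bahr et al.\ (2017), and their semantics by a left adjoint to Mannaa et al.\ (2020).

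The closest earlier statement is in M{\o}gelberg (2025), who asks how results proved with clocks relate to ordinary mathematics, and observes that the presheaf \emph{model} is conservative over the set-theoretic \emph{model}. Palombi and Sterling (2022) build models with multiple clocks over any elementary topos with natural numbers. Jaber et al.\ (2012) give a syntactic presheaf translation, using proof irrelevance, that covers step-indexing with a single clock. These works do not treat univalent universes, and the coherence problem above does not arise in them. Ahrens et al.\ (2015) construct coinductive types for polynomial functors directly in homotopy type theory, and so eliminate one particular use of clocks.

Guarded recursion has been combined with univalence by Birkedal et al.\ (2016) and Gratzer (2025) for a single clock, and by Kristensen et al.\ (2022) for multiple clocks. In the last of these, clock irrelevance is a side condition on types and fails for the universe. We know of no previous conservativity theorem for a univalent type theory with guarded recursion.

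Our handling of the base theory adapts known ideas. Annenkov et al.\ (2023) prove conservativity results using presheaves on syntax, and Cherradi (2022) obtains strict models by restricting a presheaf model to representable types. Section~\ref{sec:definable} turns the identity types of a model into ambient paths, as does the Rezk completion of Bocquet (2023). The logical relation of Section~\ref{sec:recover} is of the kind used by Shulman (2015), Kapulkin and Lumsdaine (2018), Tabareau et al.\ (2018) and Cavallo and Sattler (2026). Recent preprints of Maruyama (2026) and Petrowitsch (2026) identify models of homotopy type theory with elementary $\infty$-toposes. We do not use their results.

\subsection{Overview}

Section~\ref{sec:syntax} presents the two type theories and states the main theorem. Section~\ref{sec:definable} represents the types of a model in an $\infty$-topos, and Section~\ref{sec:presheaves} adds time. The finiteness argument is in Section~\ref{sec:finite}. Sections~\ref{sec:later} and~\ref{sec:universes} treat the later modality and universes, and Section~\ref{sec:interp} assembles a strict model. The main theorem is proved in Section~\ref{sec:recover}. Section~\ref{sec:scope} adds pushouts and resizing, and shows that a natural strengthening of the theorem is false. Our metatheory is ZFC with arbitrarily large inaccessible cardinals.

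\section{A univalent type theory with clocks}
\label{sec:syntax}

By \HoTT\ we mean the following theory. Every type has a level $i\in\mathbb N$. There are $\Pi$- and $\Sigma$-types, whose level is the maximum of the levels of their components, and a unit type at each level. These satisfy the $\beta$- and $\eta$-rules. There are intensional identity types $\Id_A(a,b)$ at the level of $A$, and a type $\Nat$ of level $0$. Both eliminate into all levels, with the usual judgemental computation rules. The terms of the universe $\U_i$, a type of level $i+1$, are in bijection with the types of level $i$. Function extensionality and univalence are axioms. A type can be lifted to a higher level by multiplying it with a unit type, and the empty type $\mathbf 0$ is $\Id_\Nat(0,1)$.

We allow \HoTT\ to contain a fixed finite or infinite list of \emph{additional axioms}. Each is a constant whose closed type may mention the earlier ones.

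\begin{figure}[tbp]
\textbf{Clocks and ticks}
\begin{mathpar}
\inferrule{\Gamma\vdash}{\Gamma,\kappa:\clock\vdash}\and
\inferrule{\Gamma,\kappa:\clock\vdash t:A}{\Gamma\vdash\Lambda\kappa.t:\forall\kappa.A}\and
\inferrule{\Gamma\vdash t:\forall\kappa.A\\ \Gamma\vdash\kappa':\clock}{\Gamma\vdash t[\kappa']:A[\kappa'/\kappa]}\and
\inferrule{\Gamma\vdash\kappa:\clock}{\Gamma,\alpha:\kappa\vdash}\and
\inferrule{\Gamma,\alpha:\kappa\vdash t:A}{\Gamma\vdash\lambda(\alpha:\kappa).t:\later(\alpha:\kappa).A}\and
\inferrule{\Gamma\vdash t:\later(\alpha:\kappa).A}{\Gamma,\beta:\kappa,\Gamma'\vdash t[\beta]:A[\beta/\alpha]}
\end{mathpar}
\textbf{Universes}
\begin{mathpar}
\inferrule{\Gamma\vdash}{\Gamma\vdash\U_{i,\Delta}:\U_{i+1,\Delta}}\and
\inferrule{\Gamma\vdash A:\U_{i,\Delta}\\ \Delta\subseteq\Delta'}{\Gamma\vdash A:\U_{i,\Delta'}}\\
\inferrule{\Gamma,\kappa:\clock\vdash A:\U_{i,\Delta\cup\{\kappa\}}}{\Gamma\vdash\forall\kappa.A:\U_{i,\Delta}}\and
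\inferrule{\Gamma,\alpha:\kappa\vdash A:\U_{i,\Delta}\\ \kappa\in\Delta}{\Gamma\vdash\later(\alpha:\kappa).A:\U_{i,\Delta}}
\end{mathpar}
\caption{Rules of \Clo. Here $\Delta$ and $\Delta'$ are finite sets of clocks of $\Gamma$.}
\label{fig:rules}
\end{figure}

The theory \Clo\ has the same levels and the same rules for $\Pi$, $\Sigma$, unit types, $\Id$ and $\Nat$, together with the rules of Figure~\ref{fig:rules}. The types $\forall\kappa.A$ and $\later(\alpha:\kappa).A$ have the level of $A$ and satisfy judgemental $\beta$- and $\eta$-rules. A term of $\U_{i,\Delta}$ is a type of level $i$, and for fixed $\Delta$ these universes are closed under $\Pi$, $\Sigma$, unit types, $\Id$ and $\Nat$. Formally they are Tarski universes with an injective decoding operation, which we leave implicit. In particular the inclusions between them commute with all type formers.

We write $\later^\kappa A$ when the tick does not occur in $A$, and $\nxt\,x$ for $\lambda(\alpha:\kappa).x$. The following axioms are assumed in all contexts and for all types.
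\begin{enumerate}
\item[(A1)] \emph{Extensionality.} Function extensionality holds, and the canonical maps
\[
\Id(s,t)\to\forall\kappa.\Id(s[\kappa],t[\kappa]),\qquad
\Id(s,t)\to\later(\alpha:\kappa).\Id(s[\alpha],t[\alpha])
\]
are equivalences.
\item[(A2)] \emph{Univalence.} Each $\U_{i,\Delta}$ is univalent.
\item[(A3)] \emph{Guarded recursion.} For $f:\later^\kappa A\to A$, the type $\Sigma(x:A).\Id(x,f(\nxt\,x))$ is contractible.
\item[(A4)] \emph{Tick irrelevance.} For $t:\later^\kappa A$, there is a term of $\later(\alpha:\kappa).\later(\beta:\kappa).\Id(t[\alpha],t[\beta])$.
\item[(A5)] \emph{Clock irrelevance.} If $\kappa$ is fresh for $A$, then $A\to\forall\kappa.A$ is an equivalence.
\item[(A6)] \emph{Force and exchange.} The canonical maps
\[
(\forall\kappa.A)\to\forall\kappa.\later^\kappa A,\qquad
(\later(\alpha:\kappa).\forall\kappa'.A)\to\forall\kappa'.\later(\alpha:\kappa).A
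\]
are equivalences.
\end{enumerate}

We regard \HoTT\ as part of \Clo\ by reading $\U_i$ as $\U_{i,\emptyset}$. The additional axioms of \HoTT, read in this way, are also axioms of \Clo.

We treat both theories algebraically, so that the syntax is the initial model. A model of \HoTT\ is a category with families (CwF) with the structure listed above. A model of \Clo\ has in addition a presheaf of clocks with its own context extension, and a context $\Gamma,\alpha:\kappa$ depending functorially on the pair $(\Gamma,\kappa)$, with a natural projection to $\Gamma$. Clock and tick abstraction are natural bijections on terms, and all operations commute with substitution. The \emph{clock-free part} of such a model is the model of \HoTT\ with the same contexts whose types of level $i$ are the terms of $\U_{i,\emptyset}$.

\subsubsection*{Some examples}

The map $X\mapsto\Nat\times\later(\alpha:\kappa).X[\alpha]$ has type $\later^\kappa\U_{0,\{\kappa\}}\to\U_{0,\{\kappa\}}$. Its fixed point is the type $\mathsf{Str}^\kappa$ of guarded streams, and $\forall\kappa.\mathsf{Str}^\kappa$ lies in $\U_{0,\emptyset}$. So even the clock-free universes receive new elements.

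The choice of $\U_{i,\emptyset}$ as the reading of $\U_i$ matters. By (A3), the negation of $\later^\kappa\mathbf 0$ is false. Excluded middle for all $\U_{0,\{\kappa\}}$ would therefore give $\forall\kappa.\later^\kappa\mathbf 0$, and hence $\mathbf 0$ by (A6) and (A5).

\subsection{The conservativity theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a closed type of \HoTT, and let $t:A$ be a closed term of \Clo. Then there is a closed term $t^\circ:A$ of \HoTT. It can be chosen so that, for every family $x:A\vdash B$ of \HoTT, if $B[t/x]$ is inhabited in \Clo, then $B[t^\circ/x]$ is inhabited in \HoTT.
\end{theorem}

Judgements with free variables reduce to closed ones by abstraction. A clock constant can be removed by clock abstraction followed by (A5).

With $A=\U_i$, the theorem turns a type constructed by guarded recursion into a type of \HoTT\ with the same provable universal properties. The single term $t^\circ$ serves for all $B$, so infinite specifications are covered too. Suppose, for example, that \Clo\ defines a family $\Nat\to\U_{1,\emptyset}$ whose value at each numeral $n$ is provably the type of $n$-truncated semisimplicial types. Then \HoTT\ defines such a family as well.

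\subsection{Relation to other presentations}

The universes of \Clo\ are those of Bizjak and M{\o}gelberg (2020), arranged in a hierarchy and made univalent. Ticks take the place of delayed substitutions. Univalence rules out equality reflection, so fixed points unfold propositionally, as in Birkedal et al.\ (2016). Force is an axiom, and we do not have the tick constant from which Bahr et al.\ (2017) derive it.

\section{Definable types}
\label{sec:definable}

Fix a small model $\M$ of \HoTT, and use the same letter for its category of contexts. We call a type of $\M$ \emph{provable} if it has a term. Write $\Psh(\M)$ for the $\infty$-topos of presheaves of spaces on $\M$, and $y$ for Yoneda embeddings.

In this section we argue in the internal language of $\Psh(\M)$, which is itself a homotopy type theory. We call its types \emph{ambient} and write $=$ for its identity types, keeping $\Id$ for those of $\M$. The types and terms of $\M$ form ambient sets $\Ty_i$ and a family of sets $\Tm$. Over a context $\Gamma$, the family $\Tm A$ is represented by $\Gamma.A$. Hence a function $B:\Tm A\to\Ty_j$ is a family of types over $A$ (compare Hofmann 1999), and
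\[
\Tm(\Pi AB)\cong\Pi_{a:\Tm A}\Tm(Ba),\quad
\Tm(\Sigma AB)\cong\Sigma_{a:\Tm A}\Tm(Ba),\quad
\Tm\U_i\cong\Ty_i.
\]
Truncations of presheaves are computed objectwise, and a product over $\Tm A$ is computed by evaluating at an extended context. This gives two principles.
\begin{enumerate}
\item[(P1)] If $\Pi_{a:\Tm A}\|Xa\|$, then $\|\Pi_{a:\Tm A}Xa\|$.
\item[(P2)] A map that is $n$-connected for every external $n$ is an equivalence.
\end{enumerate}

Call an ambient type $X$ \emph{null} if $X\to(\Tm K\to X)$ is an equivalence for every provably contractible $K:\Ty_i$ and every $i$. The null types are the modal types of a modality $\bigcirc$, and we use the following facts about modalities (Rijke et al.\ 2020). Null types are closed under $\Sigma$, identity types, and products over arbitrary ambient types. A map is \emph{$\bigcirc$-connected} if restriction along it is an equivalence on sections of every family of null types. Such maps are closed under composition and pullback, and a fibrewise $\bigcirc$-connected map is $\bigcirc$-connected on total spaces. Every type has a $\bigcirc$-connected map to a null type, unique up to unique equivalence.

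\begin{definition}
A \emph{realisation} of $A:\Ty_i$ is a $\bigcirc$-connected map from $\Tm A$ to a null type. We write $\eta:\Tm A\to|A|$ for a chosen one. Let $D_i$ be the subuniverse of ambient types that are merely equivalent to $|A|$ for some $A:\Ty_i$. Its elements are called \emph{definable}.
\end{definition}

Each $\Tm K$ above has an element, so propositions are null. It follows that realisations are surjective.

\begin{lemma}\label{lem:Dnull}
The type $D_i$ is null.
\end{lemma}

\begin{proof}
A term of $\Id_A(a,b)$ gives a path $\eta a=\eta b$. Indeed, $\Sigma b.\Id(a,b)$ is provably contractible, so the map $(b,p)\mapsto\eta b$ is constant. Consequently an equivalence $A\simeq B$ of $\M$ induces an equivalence $|A|\simeq|B|$.

Let $K$ be provably contractible with centre $k_0$. The identity types of $D_i$ are types of equivalences between null types, so they are null. This says that $D_i\to(\Tm K\to D_i)$ is an embedding. To see that it is surjective, take $F:\Tm K\to D_i$. By (P1) we may assume that $Fk=|Bk|$ for some $B:\Tm K\to\Ty_i$. Transport in $\M$ gives equivalences $Bk_0\simeq Bk$, so $F$ equals a constant function.
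\end{proof}

\begin{lemma}\label{lem:real}
Let $\rho:\Tm A\to X$ be a realisation, let $Y$ be a family over $X$, and let $\rho_a:\Tm(Ba)\to Y(\rho a)$ be realisations.
\begin{enumerate}
\item[(a)] The map $(a,b)\mapsto(\rho a,\rho_ab)$ realises $\Sigma AB$ by $\Sigma_xYx$.
\item[(b)] There are realisations $\theta:\Tm\Id(a,b)\to(\rho a=\rho b)$ with $\theta(\refl)=\refl$.
\item[(c)] The map $f\mapsto\lambda a.\rho_a(fa)$ realises $\Pi AB$ by $\Pi_aY(\rho a)\simeq\Pi_xYx$.
\item[(d)] The map $A\mapsto|A|$ realises $\U_i$ by $D_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho$ is surjective, each $Yx$ is null. The map in (a) is a fibrewise $\bigcirc$-connected map followed by a pullback of $\rho$, and its codomain is null.

For (b), fix $a$ and use Lemma~\ref{lem:Dnull} to extend $b\mapsto|\Id(a,b)|$ to a family $Z$ over $X$. By (a), $\Sigma_xZx$ realises a provably contractible type, so it is contractible. Hence $Zx\simeq(\rho a=x)$, by an equivalence sending $\eta(\refl)$ to $\refl$.

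For (c), we must show that the induced map
\[
e_B:|\Pi AB|\to Z,\qquad Z=\Pi_{a:\Tm A}|Ba|,
\]
is an equivalence. We prove by induction on $n\geq-1$ that $e_B$ is $n$-connected for all $B$, and then apply (P2). It is surjective by (P1). For the induction step it suffices to show that the action of $e_B$ on paths $\eta f=\eta g$ is $n$-connected, for all terms $f,g$ of $\Pi AB$.

Fix $f$ and put $K=\Sigma g.\Id(f,g)$. A term $(g,p)$ of $K$ gives two paths $\eta\circ f=\eta\circ g$ in $Z$. The first is the image of $\theta p$ under $e_B$. The second is obtained by evaluating $p$ at each $a$ and applying $\theta$. Both are $\refl$ at $(f,\refl)$. They are homotopies between the same two maps $\Tm K\to Z$, and evaluation at $(f,\refl)$ is an equivalence $(\Tm K\to Z)\to Z$. So they agree. By (b) and function extensionality in $\M$, this identifies the action of $e_B$ on paths with $e_{B'}$, where $B'a=\Id(fa,ga)$. The induction hypothesis applies to $e_{B'}$.

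For (d), note that by (c) the map $f\mapsto|f|$ realises $A\to B$ by $|A|\to|B|$. The type $\mathsf{isEquiv}(f)$ is provably a proposition, so its realisation is the proposition that it merely has a term. If it has one, then $|f|$ is an equivalence. Conversely, an inverse of $|f|$ is merely of the form $|g|$, and by (b) there merely are terms proving that $g$ is inverse to $f$. So (a) shows that $A\simeq B$ is realised by $|A|\simeq|B|$.

Now let $e:|\U_i|\to D_i$ extend $A\mapsto|A|$. The fibre of $e$ over $|A|$ is $\Sigma_{u:|\U_i|}(|A|\simeq eu)$. By (a) it realises $\Sigma B.(A\simeq B)$, which is provably contractible by univalence in $\M$. Thus $e$ is an equivalence.
\end{proof}

By (P1), every definable family over $|A|$ is merely of the form considered in the lemma. We obtain the following.

\begin{corollary}\label{cor:D}
Each $D_i$ contains the unit type and is closed under $\Sigma$, $\Pi$ and identity types. It is contained in $D_{i+1}$, and is equivalent to an element of $D_{i+1}$.
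\end{corollary}

Lemma~\ref{lem:real} also lets us import proofs from \HoTT. Consider a type built from definable types and their elements by $\Sigma$, $\Pi$ and identity types. Representatives in $\M$ for these data merely exist. Once they are chosen, the type realises the corresponding type of $\M$, compatibly with projections and application. So to prove that it is contractible, or that such a projection is an equivalence, it suffices to do so in \HoTT. We call this \emph{transfer}.

Put $N=|\Nat|$. By Lemma~\ref{lem:real}(b), this is the presheaf of sets for which $N(\Gamma)$ consists of the terms $\Gamma\vdash n:\Nat$ modulo provable equality. We order it by provable inequality, which is a definable relation. The poset $N(\Gamma)$ has a least element and binary meets, but in general it is neither linear nor well founded.

Given a family $P$ over $N$, with $p_0:P0$ and $p_s:\Pi_n(Pn\to P(n+1))$, put
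\[
\Sec(P)=\Sigma_{f:\Pi_nPn}\,(f0=p_0)\times\Pi_n\big(f(n+1)=p_s\,n\,(fn)\big).
\]

\begin{lemma}\label{lem:ind}
If $P$ is a family of definable types, then $\Sec(P)$ is contractible.
\end{lemma}

\begin{proof}
We first show that it is merely inhabited. By (P1) we may assume that $P(\eta n)=|Bn|$ and that $p_0$ and $p_s$ come from terms. Induction in $\M$ gives a section of $B$, which extends along $\eta$ to a section $f$ of $P$. The required paths lie in null types, so it suffices to give them on terms, where the computation rules provide them.

The identity type between two elements $(f,\dots)$ and $(g,\dots)$ of $\Sec(P)$ is equivalent to $\Sec(P')$, where $P'n=(fn=gn)$ has the structure induced by their other components (compare Awodey et al.\ 2017). Since $P'$ is definable, induction on $k$ shows that every $\Sec(P)$ is $k$-connected. Now apply (P2).
\end{proof}

\section{A presheaf model}
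\label{sec:presheaves}

We now combine the contexts of $\M$ with time objects. Our presheaves are contravariant, so maps of clocks point in the direction opposite to morphisms.

\begin{definition}
An object of the category $\St$ of \emph{stages} is a triple $c=(\Gamma,E,\delta)$, where $\Gamma$ is a context of $\M$, $E$ is a hereditarily finite set, and $\delta:E\to N(\Gamma)$. A morphism $(\Gamma',E',\delta')\to(\Gamma,E,\delta)$ consists of a substitution $\gamma:\Gamma'\to\Gamma$ and a function $\sigma:E\to E'$ such that $\delta'(\sigma\lambda)\leq\delta(\lambda)[\gamma]$ for all $\lambda\in E$.
\end{definition}

The projection $\pi:\St\to\M$ is a split fibration, with $c[\gamma]=(\Gamma',E,\delta[\gamma])$. The empty context with no clocks is a terminal stage. The object of clocks is the presheaf $\Clk(\Gamma,E,\delta)=E$.

A family $X$ over $y(c)$ is a presheaf of spaces on $\St/c$. Its \emph{value at $c$} is the presheaf $X_c$ on $\M/\Gamma$ given by $X_c(\gamma)=X(c[\gamma])$. It is an ambient type in context $\Gamma$, so we can ask whether it is definable.

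\begin{lemma}\label{lem:value}
Taking values at $c$ preserves $\Sigma$-types and identity types. For an ambient type $S$ in context $\Gamma$ we have $(\pi^*S)_c=S$, and for a family $Y$ over $\pi^*S$ we have $(\Pi_{\pi^*S}Y)_c\simeq\Pi_SY_c$. Consequently $\pi^*$ preserves $\Sigma$, $\Pi$ and identity types.
\end{lemma}

\begin{proof}
Both $(-)_c$ and $\pi^*$ are restriction functors, so only the claims about $\Pi$ need proof. The projection $\St/c\to\M/\Gamma$ is left adjoint to its section $\gamma\mapsto c[\gamma]$. Hence $\pi^*\dashv(-)_c$, with invertible unit. For any $T$ over $\Gamma$ we get
\[
\mathrm{Map}\big(T,(\Pi_{\pi^*S}Y)_c\big)\simeq\mathrm{Map}_{\pi^*S}\big(\pi^*(T\times S),Y\big)\simeq\mathrm{Map}_S(T\times S,Y_c).
\]
The last claim follows by taking $Y$ in the image of $\pi^*$.
\end{proof}

For $n\in N(\Gamma)$, let $c+n$ be the stage obtained by adding to $c$ a fresh clock with time $n$. It has a projection $c+n\to c$.

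\begin{definition}
A family $X$ over $y(c)$ is \emph{invariant} (under clock introduction) if $X(c')\to X(c'+n)$ is an equivalence for every $c'\to c$ and every $n$. It is \emph{$i$-admissible} if, in addition, $X_{c'}$ lies in $D_i$ for every $c'\to c$. A family over an arbitrary object has one of these properties if all its pullbacks to representables do.
\end{definition}

These conditions are stable under pullback and equivalence. So the $i$-admissible families are classified by a subobject $G_i$ of a universe of $\Psh(\St)$.

\begin{lemma}\label{lem:orth}
Invariant families are closed under $\Sigma$, identity types, and $\Pi$ along arbitrary maps.
\end{lemma}

\begin{proof}
Let $\Clk_n\subseteq\Clk$ be the family over $\pi^*N$ of clocks with time at most $n$. Over $y(c)$ it is represented by $c+n$. So $X$ is invariant exactly when $X\to(\Clk_n\to X)$ is an equivalence for all $n$. The invariant families are thus the modal families of a nullification, and these have the stated closure properties.
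\end{proof}

For a stage $c=(\Gamma,E,\delta)$, define a presheaf of posets $I_c$ on $\M/\Gamma$ as follows. An element over $\gamma:\Gamma'\to\Gamma$ is a pair $(Q,\varepsilon)$, where $Q$ is an equivalence relation on $E$, and $\varepsilon:E\to N(\Gamma')$ is constant on classes and satisfies $\varepsilon\leq\delta[\gamma]$. Put $(Q,\varepsilon)\leq(Q',\varepsilon')$ if $Q\supseteq Q'$ and $\varepsilon\leq\varepsilon'$. Write $\int$ for the Grothendieck construction. The next lemma adapts Section~9 of Bizjak and M{\o}gelberg (2020).

\begin{lemma}\label{lem:Ic}
The $\infty$-category of invariant families over $y(c)$ is equivalent to $\Psh(\int I_c)$, compatibly with substitution in $\Gamma$. A family is $i$-admissible exactly when it is invariant and its values at the elements of $I_c$ lie in $D_i$.
\end{lemma}

\begin{proof}
The full subcategory of $\St/c$ on the morphisms $(\gamma,\sigma)$ with $\sigma$ surjective is equivalent to $\int I_c$, by taking the kernel of $\sigma$. It is reflective: the reflection $r$ discards the clocks outside the image of $\sigma$. Hence $r^*$ is fully faithful, and its image consists of the presheaves that invert the units $c'\to rc'$. Up to isomorphism each unit is a composite of projections $c''+n\to c''$, and $r$ inverts all such projections. So the image of $r^*$ consists of the invariant families. Their values at $c'$ and $rc'$ agree, which proves the last claim.
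\end{proof}

\section{Finite presentations of time}
\label{sec:finite}

A map between presheaves on $I_c$ is a priori an element of an infinite homotopy limit, and Corollary~\ref{cor:D} says nothing about such limits. This section shows that for definable values the limit can be replaced by a finite one.

By a \emph{category over $\Gamma$} we mean a functor $(\M/\Gamma)\op\to\mathrm{Cat}_\infty$. These form a cartesian closed $\infty$-category, with exponentials $[\mathcal A,\mathcal C]$ and with objectwise limits and colimits. Each has an ambient type of objects and a family of ambient types of morphisms. Let $\mathbf S$ be the category of ambient types, $\Gamma'\mapsto\Psh(\M/\Gamma')$, and let $\mathbf D_i$ be its full subcategory on $D_i$.

We use two standard facts. The global objects of $[\mathcal A\op,\mathbf S]$ form the $\infty$-category $\Psh(\int\mathcal A)$, naturally in $\mathcal A$ and $\Gamma$ (Martini 2021). Right Kan extensions with values in $[\mathcal B\op,\mathbf S]$ exist and are given by the usual limits over comma categories, and those limits are computed pointwise in $\mathcal B$ (Martini and Wolf 2024).

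\begin{definition}
A category over $\Gamma$ is \emph{$i$-definable} if its type of objects lies in $D_{i+1}$ and its types of morphisms lie in $D_i$. A small category $\mathcal A$ over $\Gamma$ is \emph{tame} if the following holds after any substitution in $\Gamma$: for every $i$ and every small $\mathcal B$ such that $[\mathcal B\op,\mathbf D_i]$ is $i$-definable, $[(\mathcal A\times\mathcal B)\op,\mathbf D_i]$ is $i$-definable too.
\end{definition}

By Corollary~\ref{cor:D}, $\mathbf D_i$ is $i$-definable. So $[\mathcal A\op,\mathbf D_i]$ is $i$-definable whenever $\mathcal A$ is tame.

\begin{lemma}\label{lem:tame}
Tame categories are closed under finite products and finite colimits. They include the discrete categories on sets in $D_0$ and the constant finite posets.
\end{lemma}

\begin{proof}
For products, apply the definition once for each factor. For the rest, let $\mathcal C=[\mathcal B\op,\mathbf D_i]$ be $i$-definable, so that we have to consider $[\mathcal A\op,\mathcal C]$. This construction takes finite colimits in $\mathcal A$ to finite limits. The types of objects and morphisms of a finite limit are finite limits of such types, and so they are definable.

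If $\mathcal A$ is a set $S$ in $D_0$, these types are products over $S$. If $\mathcal A=[1]$, the type of objects is $\Sigma_{x,x'}\mathcal C(x,x')$, and the types of morphisms are pullbacks of those of $\mathcal C$. Finally, the nerve of a finite poset has finitely many nondegenerate simplices, and each $[k]$ is an iterated pushout of copies of $[1]$ over $[0]$. So finite posets are obtained from $[0]$ and $[1]$ by finite colimits.
\end{proof}

\begin{lemma}\label{lem:spine}
The poset $N$ is tame, and so is $[0,n]=\{a:N\mid a\leq n\}$ for every $n\in N(\Gamma)$.
\end{lemma}

\begin{proof}
Let $L$ be one of these posets, $L_0$ its set of elements, and $L_1=\{a\mid a+1\in L_0\}$. Both sets lie in $D_0$. Define the \emph{spine} $\Sp(L)$ as the pushout of
\[
L_0\longleftarrow L_1\times\{0,1\}\longrightarrow L_1\times[1],
\]
where the left map is $(a,e)\mapsto a+e$. It is tame by Lemma~\ref{lem:tame}. In each context it is the free category on the graph with edges $a\to a+1$. There is a functor $u:\Sp(L)\to L$ that is the identity on objects. It need not be an equivalence, since there is no finite path from $0$ to a variable. We show that nevertheless
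\[
u^*:[L\op,\mathcal C]\to[\Sp(L)\op,\mathcal C]
\]
is an equivalence for $\mathcal C=[\mathcal B\op,\mathbf D_i]$, which proves the lemma.

With $[\mathcal B\op,\mathbf S]$ in place of $\mathcal C$, the functor $u^*$ has a right adjoint $u_*$. Let $Y$ be a diagram on the spine with values in $\mathcal C$ and with maps $r_b:Y(b+1)\to Yb$. The comma category of $u$ over $a$ is the full subcategory of $\Sp(L)$ on the elements $b\leq a$. A path that ends in this subcategory lies in it, so the subcategory is $\Sp([0,a])$. After evaluation at any object of $\mathcal B$, the pushout presentation therefore gives
\[
(u_*Y)(a)\;\simeq\;\Sigma_{x:\Pi_{b\leq a}Yb}\ \Pi_{b<a}\big(r_b(x_{b+1})=x_b\big),
\]
and the counit at $a$ is the projection to $x_a$. In \HoTT\ this projection is an equivalence, by induction on $a$. By transfer it is an equivalence here.

So the counit at $Y$ is invertible, and $u_*Y$ has values in $\mathcal C$. Since $u$ is surjective on objects, $u^*$ reflects equivalences. By the triangle identity, the unit is then invertible at every diagram on $L$ with values in $\mathcal C$. Thus the adjunction restricts to the required equivalence.
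\end{proof}

\begin{proposition}\label{prop:Ictame}
For every stage $c$, the poset $I_c$ is tame.
\end{proposition}

\begin{proof}
Let $J$ be the finite poset of equivalence relations on $E$, ordered by $\supseteq$. The projection $I_c\to J$ is a split fibration. Its fibre over $Q$ is
\[
F(Q)=\prod_{C\in E/Q}\big[0,\min_{\lambda\in C}\delta(\lambda)\big],
\]
and reindexing to a coarser relation takes minima over the merged classes. The total category of a cartesian fibration is the coend of its fibres with the slices of its base, naturally in the fibration (Gepner et al.\ 2017, Section~7). Applying this in each context gives
\[
I_c\;\simeq\;\operatorname*{colim}_{Q\leq Q'}\ (J/Q)\times F(Q').
\]
The colimit is indexed by the twisted arrows of $J$, which form a finite poset. Each $J/Q$ is a finite poset, and each $F(Q')$ is a finite product of intervals. The claim follows from Lemmas~\ref{lem:tame} and~\ref{lem:spine}.
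\end{proof}

\begin{theorem}\label{thm:finite}
For every stage $c$, the value $(G_i)_c$ lies in $D_{i+1}$. If $X$ and $Y$ are $i$-admissible over $y(c)$, then $(X\to Y)_c$ lies in $D_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Ic}, these are the type of objects and a type of morphisms of $[I_c\op,\mathbf D_i]$. This category is $i$-definable by Proposition~\ref{prop:Ictame}.
\end{proof}

\begin{proposition}\label{prop:closure}
Let $Z$ be an object of $\Psh(\St)$.
\begin{enumerate}
\item[(a)] Let $X$ be $i$-admissible over $Z$ and let $Y$ be $j$-admissible over $X$. Then $\Sigma_XY$ and $\Pi_XY$ are $\max(i,j)$-admissible, and the identity types of $X$ are $i$-admissible.
\item[(b)] If $X$ is $i$-admissible over $Z\times\Clk$, then $\Pi_{\Clk}X$ is $i$-admissible over $Z$.
\item[(c)] If $X$ is admissible over $Z$, then $X\to\Pi_{\Clk}X$ is an equivalence.
\item[(d)] If $P$ is admissible over $Z\times\pi^*N$, then $\Sec(P)$ is contractible for all $p_0,p_s$.
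\end{enumerate}
\end{proposition}

\begin{proof}
Invariance in (a) and (b) follows from Lemma~\ref{lem:orth}. For the rest we may take $Z=y(c)$ and examine values at $c$.

In (a), the cases of $\Sigma$ and identity types follow from Lemma~\ref{lem:value}. The type $\Pi_XY$ is the fibre of $(X\to\Sigma_XY)\to(X\to X)$ over the identity, so Theorem~\ref{thm:finite} applies.

For (b), consider the functor from $\int N$, formed over $\M/\Gamma$, to the category of elements of $y(c)\times\Clk$ that sends $(\gamma,n)$ to $c[\gamma]+n$ with its fresh clock. It has a left adjoint, which records the substitution and the time of the chosen clock. So it is cofinal. The same holds after any substitution, and therefore
\[
(\Pi_{\Clk}X)_c\;\simeq\;\lim_{n\in N\op}X_{c+n}.
\]
This is a type of morphisms out of the terminal object of $[N\op,\mathbf D_i]$. It lies in $D_i$ by Lemma~\ref{lem:spine}.

In (c) the same diagram is constant with value $X_c$. Its limit is $X_c$ because $N$ has a least element. In (d), Lemma~\ref{lem:value} gives $\Sec(P)_c\simeq\Sec(P_c)$, which is contractible by Lemma~\ref{lem:ind}.
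\end{proof}

\section{Modelling ticks and guarded recursion}
\label{sec:later}

The rules for ticks are judgemental, so we now pass to a strict presentation of $\Psh(\St)$. Let $\E$ be the category of simplicial presheaves on $\St$ with the injective model structure. Its cofibrations are the monomorphisms and its weak equivalences are objectwise. It is right proper, so $\Sigma$- and $\Pi$-types of fibrations are fibrations and compute those of $\Psh(\St)$. Dependent products along arbitrary maps preserve trivial fibrations. Maps between presheaves of sets are fibrations, and so are inclusions of subobjects that are objectwise unions of components. We represent subobjects in $\Psh(\St)$ by such inclusions. A fibration is admissible if the family it presents is.

\subsection{A tick as an interval of clocks}

A context with a clock is an object of $\E/\Clk$. Equivalently, it is a simplicial presheaf on the category of pairs $(c,\lambda)$, where $\lambda$ is a clock of $c$. To model a tick we would like to raise the time of $\lambda$ by one. This is not functorial, since $\lambda$ may be synchronised with another clock. Instead we add a new clock with more time, and join it to $\lambda$ by an interval.

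Write $\Delta^1_k$ for the set of $k$-simplices of the simplicial interval, and $0,1\in\Delta^1_k$ for the constant ones. Given $(c,\lambda)$, let $c\langle k\rangle$ be the stage obtained by attaching $\Delta^1_k$ to $E$, identifying $0$ with $\lambda$ and giving all new clocks the time $\delta(\lambda)+1$. Simplicial operators do not increase times, so this construction is functorial in $(c,\lambda)$ and in $[k]$. For $Z$ in $\E/\Clk$ define
\[
(\earlier Z)(c,\lambda)_k=Z(c\langle k\rangle,1)_k.
\]
Collapsing the interval onto $\lambda$ gives a natural map $p:\earlier Z\to Z$ over $\Clk$.

Regard $y(c)$ as an object over $\Clk$ by means of $\lambda$. Let $y^-(c)\subseteq y(c)$ consist of the morphisms $(\gamma,\sigma)$ such that $\delta'(\sigma\lambda)+1\leq\delta(\lambda)[\gamma]$.

\begin{lemma}\label{lem:tick}
The functor $\earlier$ has the following properties.
\begin{enumerate}
\item[(a)] It preserves limits and weak equivalences, and it is left Quillen.
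\item[(b)] The map $p:\earlier y(c)\to y(c)$ is a weak equivalence onto $y^-(c)$.
\item[(c)] For any $Z$ in $\E$, the map $p:\earlier(Z\times\Clk)\to Z\times\Clk$ is a weak equivalence, where the clock is the second projection.
\item[(d)] For $Z$ over $\Clk$, the map $\earlier(Z\times\Clk)\to\earlier Z\times\Clk$ is a weak equivalence, where the clock is that of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\earlier$ is restriction along an endofunctor of the category of triples $(c,\lambda,[k])$. So it preserves limits and monomorphisms and has a right adjoint. Its value at $(c,\lambda)$ is the diagonal of the bisimplicial set $[k]\mapsto Z(c\langle k\rangle,1)$, so it preserves weak equivalences. This proves (a).

For (b), a $k$-simplex of $\earlier y(c)$ at $(c',\lambda')$ is a morphism $(\gamma,\sigma):c'\langle k\rangle\to c$ with $\sigma\lambda=1$. The clock $1$ has time $\delta'(\lambda')+1$, so $p$ lands in $y^-(c)$. Conversely, fix $(\gamma,\sigma_0)$ in $y^-(c)$. Its preimage is the product, over $\mu\in E\setminus\{\lambda\}$, of the simplicial sets of permitted values of $\sigma\mu$. This factor is $\Delta^1$ if $\sigma_0\mu=\lambda'$ and $\delta'(\lambda')+1\leq\delta(\mu)[\gamma]$, and it is a point otherwise. So the preimage is contractible.

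In (c), the domain at $(c,\lambda)$ is the diagonal of $[k]\mapsto Z(c\langle k\rangle)$, where the chosen clock $1$ plays no role. The map $\min:\Delta^1\times\Delta^1\to\Delta^1$ contracts the interval onto $0$, fixes $0$, and does not increase times. It therefore gives a simplicial deformation retraction of the simplicial object $c\langle-\rangle$ of $\St\op$ onto $c$. Applying $Z$ proves (c).

In (d), the domain at $(c,\lambda)$ is the product of $(\earlier Z)(c,\lambda)$ with the simplicial set obtained by attaching $\Delta^1$ to $E$. The map collapses the interval.
\end{proof}

Let $\earlier_*$ be the right adjoint of $\earlier$. For a fibration $A\to\earlier Z$, define $\later A\to Z$ as the pullback of $\earlier_*A\to\earlier_*\earlier Z$ along the unit. It is a fibration by Lemma~\ref{lem:tick}(a). The construction commutes with pullback in $Z$, and sections of $\later A$ correspond naturally to sections of $A$. For a fibration $A$ over $Z$ we write $\later^\kappa A$ for $\later(p^*A)$, where $\kappa$ is the clock of $Z$.

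\begin{proposition}\label{prop:later}
If $A$ is $i$-admissible, then so is $\later A$.
\end{proposition}

\begin{proof}
We may take $Z=y(c)$ with clock $\lambda$. Since $\earlier(y(c)\times\Delta^k)=\earlier y(c)\times\Delta^k$, the fibre of $\later A$ at $c$ is the space of sections of $A$ over $\earlier y(c)$. By Lemma~\ref{lem:tick}(b) we can regard $A$ as an admissible family over $y^-(c)$, naturally in $c$.

Let $c^-$ be $c$ with $\delta(\lambda)$ replaced by its predecessor, where the predecessor of $0$ is $0$. Then $y^-(c)$ is the part of $y(c^-)$ on which the definable proposition $\delta(\lambda)>0$ holds. Lemma~\ref{lem:value} gives
\begin{equation}\label{eq:later}
(\later A)_c\;\simeq\;\Pi_{\delta(\lambda)>0}\,A_{c^-},
\end{equation}
which lies in $D_i$. Invariance follows from the same formula, because $(c+n)^-=c^-+n$.
\end{proof}

In this description, $\nxt:A\to\later^\kappa A$ restricts a section along $y^-(c)\subseteq y(c)$.

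\subsection{The axioms}

\begin{proposition}\label{prop:axioms}
Interpret $\forall\kappa$ as $\Pi_{\Clk}$. Then (A1) and (A3)--(A6) hold for admissible fibrations.
\end{proposition}

\begin{proof}
For (A1) in the case of $\later$, it suffices to show that the total space $\Sigma t.\later(\alpha:\kappa).\Id(s[\alpha],t[\alpha])$ is contractible. It is isomorphic to $\later(\alpha:\kappa).\Sigma x.\Id(s[\alpha],x)$, and $\later$ preserves trivial fibrations. The same argument applies to $\Pi$ and $\forall\kappa$.

For (A3), let $A$ and $f$ be given over $y(c)$ with clock $\lambda$, and let $F$ be the admissible family of fixed points of $f\circ\nxt$. We must show that $F_c$ is contractible. For $n\leq\delta(\lambda)$, let $c_n$ be $c$ with the time of $\lambda$ lowered to $n$, and write $A_n,f_n,F_n$ for the values at $c_n$. The proposition that $n\leq\delta(\lambda)$ implies contractibility of $F_n$ is definable, so by Lemma~\ref{lem:ind} we may prove it by induction on $n$.

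By (\ref{eq:later}) and transfer, $(\later^\kappa A)_0$ is contractible. So $f_0\circ\nxt$ is constant and $F_0$ is contractible. For the step, $y^-(c_{n+1})=y(c_n)$ gives $(\later^\kappa A)_{n+1}\simeq A_n$. Under this equivalence, $\nxt$ at $n+1$ is the restriction $r:A_{n+1}\to A_n$, and the restriction $(\later^\kappa A)_{n+1}\to(\later^\kappa A)_n$ is $\nxt$ at $n$. Naturality of $f$ thus says that $r\circ f_{n+1}=f_n\circ\nxt$. For maps $g$ and $h$ in opposite directions, $g\circ h$ and $h\circ g$ have equivalent types of fixed points. Hence
\[
F_{n+1}\simeq\mathrm{Fix}(f_{n+1}\circ r)\simeq\mathrm{Fix}(r\circ f_{n+1})\simeq F_n.
\]

For (A4), the terms $t[\alpha]$ and $t[\beta]$ are the restrictions of one section along the maps $p_{\earlier Z}$ and $\earlier p_Z$ from $\earlier\earlier Z$ to $\earlier Z$. It suffices to show that these maps are homotopic over $Z$. The functor $\earlier$ induces a cocontinuous endofunctor of $\Psh(\St)/\Clk$. Such functors, and transformations between them, are determined by their restrictions to representables. By Lemma~\ref{lem:tick}(b), $p:\earlier\to\mathrm{id}$ is therefore a monomorphism in the $\infty$-category of cocontinuous functors. The two transformations are lifts of the same transformation through $p$, so they agree as lifts.

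Axiom (A5) is Proposition~\ref{prop:closure}(c). On spaces of sections over $y(c)$, the two maps in (A6) are given by restriction along the weak equivalences of Lemma~\ref{lem:tick}(c) and~(d).
\end{proof}

\section{Universes}
\label{sec:universes}

The classifier $G_i$ has definable values, but it need not be invariant. We repair this as in Bizjak and M{\o}gelberg (2020), by restricting the clocks that it can see. With univalence the resulting universes are subobjects of $G_i$, which makes their inclusions commute with the type formers automatically.

Let $\mathcal F$ be the presheaf that assigns to $(\Gamma,E,\delta)$ the set of subsets $\chi\subseteq E$, with morphisms acting by direct image. Put $c|\chi=(\Gamma,\chi,\delta|_\chi)$. This is functorial in $(c,\chi)$, and there is a natural projection $c\to c|\chi$. Define a family $\mathcal U_i$ over $\mathcal F$ by
\[
\mathcal U_i(c,\chi)=G_i(c|\chi),
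\]
and write $\mathcal U_{i,\chi}$ for its fibre over $\chi:\mathcal F$.

\begin{lemma}\label{lem:univ}
The family $\mathcal U_i$ is $(i+1)$-admissible. Restriction along $c\to c|\chi$ makes $\mathcal U_{i,\chi}$ a subobject of $G_i$, increasing in $\chi$. The subobject $\mathcal U_{i,\emptyset}$, with its family of elements, is $\pi^*D_i$.
\end{lemma}

\begin{proof}
The family is invariant because $(c+n)|\chi=c|\chi$. Its values are definable by Theorem~\ref{thm:finite}.

Let $X$ and $Y$ be points of $G_i(c|\chi)$. Their path space is the value of the presheaf $X\simeq Y$ on $c|\chi$. This presheaf is invariant by Lemma~\ref{lem:orth}, so restriction to $c$ is an equivalence on path spaces. Thus we have a subobject, and it is clearly increasing in $\chi$. If a stage has no clocks, its poset $I_c$ is a point. So the last claim follows from Lemma~\ref{lem:Ic}.
\end{proof}

\begin{proposition}\label{prop:codes}
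The subobjects $\mathcal U_{i,\chi}$ satisfy all closure rules for the universes of \Clo.
\end{proposition}

\begin{proof}
Let $B$ be either $\mathcal F$ or the presheaf of pairs $(\chi,\lambda)$ with $\lambda\in\chi$. Let $W$ be an invariant family over $B$, and let $X$ be $k$-admissible over $W$. Every element of $B$ at $c$ is the restriction of an element at $c|\chi$. By invariance the same holds for every element $w$ of $W$. So $X(w)$ is the restriction of a family over $y(c|\chi)$, and hence it lies in $\mathcal U_{k,\chi}$.

For each rule we take $W$ to be the family of its premises:
\[
\begin{array}{ll@{\qquad}ll}
\Pi,\Sigma: & \Sigma_{X:\mathcal U_{i,\chi}}(X\to\mathcal U_{j,\chi}),&
\Id: & \Sigma_{X:\mathcal U_{i,\chi}}X\times X,\\[2pt]
\forall: & \Pi_{\lambda:\Clk}\,\mathcal U_{i,\chi\cup\{\lambda\}},&
\later: & \later^\lambda\,\mathcal U_{i,\chi}\quad(\lambda\in\chi).
\end{array}
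\]
For the unit types, $\pi^*N$ and $\mathcal U_{i,\chi}$ itself we take $W=1$. These families are invariant by Lemmas~\ref{lem:orth} and~\ref{lem:univ} and Proposition~\ref{prop:later}. In each case the type in the conclusion is admissible by the results above.
\end{proof}

\section{Interpreting syntax}
\label{sec:interp}

To obtain a CwF we use the following result of Shulman (2019, Sections~5, 6 and~8). In the injective model structure on simplicial presheaves, for every sufficiently large inaccessible cardinal $\nu$, there is a univalent fibration with fibrant base whose pullbacks are exactly the fibrations with $\nu$-small fibres.

Choose such cardinals $\nu_0<\nu_1<\cdots$, with bases $V_i$, so that $V_i$ is $\nu_{i+1}$-small. We take $\nu_0$ large enough that $\M$ and the two cofibrant algebras used below are small. Let $T_i\subseteq V_i$ be the union of the components that classify $i$-admissible fibrations. It presents $G_i$.

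The contexts of the model $\mathcal G(\M)$ are the objects of $\E$. A type of level $i$ over $Z$ is a map $Z\to T_i$, and its terms are the sections of the fibration it classifies. A clock is a map $Z\to\Clk$. Extension by a clock is $Z\times\Clk$, and extension by a tick is $p:\earlier Z\to Z$.

Stability under substitution is obtained by Voevodsky's method (Kapulkin and Lumsdaine 2021). The premises of each rule are represented by an object of $\E$, its \emph{generic context}. For $\later$ this is $\earlier_*(\Clk\times T_i)$. We interpret the rule once in its generic context, and elsewhere by pullback.

For $\Pi$, $\Sigma$, unit types, identity types, $\forall$ and $\later$, the generic instance is a fibration of the required size. It is admissible by Propositions~\ref{prop:closure} and~\ref{prop:later}, so we can choose a classifying map into the appropriate $T_i$. Here identity types are fibrewise path objects, with the eliminator given by a lift against reflexivity. The judgemental rules for the other five type formers follow from their strict universal properties.

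We represent $\mathcal U_i$ by a union of components of $\mathcal F\times T_i$, and choose a map $\mathcal F\to T_{i+1}$ classifying it. A finite set $\Delta$ of clocks over $Z$ gives a map $Z\to\mathcal F$, and the composite interprets $\U_{i,\Delta}$. Decoding is the inclusion into $T_i$. The closure rules hold by Proposition~\ref{prop:codes}, and (A2) holds because these are subobjects of a univalent universe. Each of the other axioms asks for a section of a fibration over a generic context. Proposition~\ref{prop:axioms} gives one in $\Psh(\St)$, and since all objects are cofibrant there is one in $\E$.

It remains to obtain judgemental computation rules for $\Nat$. By an \emph{algebra} we mean an object $S$ of $\E$ with maps $0:1\to S$ and $s:S\to S$. Call it \emph{cofibrant} if every algebra map into $S$ that is a trivial fibration in $\E$ has a section that is an algebra map. Apply the small object argument to the free algebra maps on a set of generating cofibrations of $\E$. It shows that every algebra receives a trivial fibration of algebras from a cofibrant one.

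\begin{lemma}\label{lem:strict}
Let $S$ be a cofibrant algebra that is fibrant in $\E$. Let $P$ be a fibration over $Z\times S$ with operations $p_0$ and $p_s$ over those of $S$. If $\Sec(P)$ has a section over $Z$, then $P$ has a section $g$ for which $g(0)$ is strictly equal to $p_0$ and $g(sx)$ is strictly equal to $p_s\,x\,(gx)$.
\end{lemma}

\begin{proof}
Let $(f,h_0,h_s)$ be the given section. The family $Qx=\Sigma_{v:Px}(fx=v)$ is a trivial fibration over $Z\times S$. It has operations
\[
q_0=(p_0,h_0),\qquad q_s\,x\,(v,e)=\big(p_s\,x\,v,\ h_sx\cdot\mathsf{ap}_{p_sx}(e)\big),
\]
which the projection $Q\to P$ preserves strictly. So $\Sigma_{x:S}\Pi_ZQx\to S$ is a trivial fibration of algebras. Take an algebra section and project to $P$.
\end{proof}

Choose a trivial fibration $N'\to\pi^*N$ from a cofibrant algebra, and interpret $\Nat$ as $N'$. Proposition~\ref{prop:closure}(d) and Lemma~\ref{lem:strict}, applied in the generic context, give the eliminator and its computation rules. We have proved the following.

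\begin{theorem}\label{thm:model}
For every small model $\M$ of \HoTT, the structure $\mathcal G(\M)$ models the rules of \Clo\ and the axioms (A1)--(A6). The universe $\U_{i,\emptyset}$ is interpreted by an object that presents $\pi^*D_i$.
\end{theorem}

The additional axioms are interpreted in the next section.

\section{Recovering homotopy type theory}
\label{sec:recover}

A type $A$ of \HoTT\ now has two meanings in $\E$: its interpretation $\den A$ in $\mathcal G(\M)$, and the realisation of its interpretation in $\M$. We compare them by a logical relation.

We work in the internal language of $\E$ and omit $\pi^*$. The objects $\Ty_i$ and $\Tm A$ are presheaves of sets, so they are fibrant, and the equations of $\M$ hold in them strictly. A fibrant type is now called definable if it is equivalent to an element of some $\mathcal U_{i,\emptyset}$. A map from $\Tm A$ to such a type $X$ is a realisation if its extension $|A|\to X$ is an equivalence.

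For definable types, Lemmas~\ref{lem:Dnull}, \ref{lem:real} and~\ref{lem:ind} are statements formed from $\Ty_i$, $\Tm$, $D_i$ and its family of elements by $\Sigma$, $\Pi$ and identity types. By Lemmas~\ref{lem:value} and~\ref{lem:univ} they remain true in $\E$. So does the following principle.
\begin{enumerate}
\item[(R)] Definable families over $\Tm A$, and their sections, extend uniquely along any realisation of $A$.
\end{enumerate}

\begin{definition}
A \emph{correspondence} between $A:\Ty_i$ and $X:\mathcal U_{i,\emptyset}$ is a family $R:\Tm A\to X\to V_i$ such that each $\Sigma_xR(a,x)$ is contractible and the resulting map $\rho:\Tm A\to X$ is a realisation.
\end{definition}

In this situation $R(a,x)\simeq(\rho a=x)$, so $R$ has definable values. Being a correspondence is a proposition, so the correspondences form a fibrant subobject $\Corr(A,X)$ of the type of all families. By univalence of $V_i$, it is equivalent to $|A|\simeq X$.

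Define a CwF $\mathcal R$ as follows. A context consists of a context $\Gamma$ of $\M$, an object $Z$ of $\E$, and a map $W\to y\Gamma\times Z$ in $\E$. A type of level $i$ consists of a type $A$ over $\Gamma$, a map $X:Z\to\mathcal U_{i,\emptyset}$, and a section $R$ of $\Corr(A,X)$ over $W$. A term consists of a term $a$ of $A$, a section $x$ of $X$, and a section $r$ of $R(a,x)$ over $W$. Context extension is given by $\Gamma.A$, $Z.X$ and $\Sigma_{w,a,x}R(a,x)$. There are projections from $\mathcal R$ to $\M$ and to the clock-free part of $\mathcal G(\M)$.

\begin{proposition}\label{prop:relation}
The additional axioms can be interpreted in $\mathcal G(\M)$, and $\mathcal R$ can be made a model of \HoTT, in such a way that both projections strictly preserve all structure.
\end{proposition}

\begin{proof}
Only the third components have to be defined. As before, all choices are made in generic contexts.

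\emph{Sums, products and unit types.} For a unit type take the constant family $1$. Otherwise put
\begin{align*}
R_\Sigma\big((a,b),(x,v)\big)&=\Sigma_{r:R_A(a,x)}\,R_B(r)(b,v),\\
R_\Pi(f,g)&=\Pi_{a,x}\Pi_{r:R_A(a,x)}\,R_B(r)(fa,gx).
\end{align*}
Pairing, projection, abstraction and application act componentwise, and satisfy $\beta$ and $\eta$ strictly. For fixed $a$, the pair $(x,r)$ ranges over a contractible type. Let $\rho_a:\Tm(Ba)\to Y(\rho a)$ be the realisation given by $R_B$ at its centre. Then $R_\Sigma$ is the graph of the map in Lemma~\ref{lem:real}(a). Likewise $R_\Pi(f,g)\simeq\Pi_a(\rho_a(fa)=g(\rho a))$, so $R_\Pi$ is the graph of the map in Lemma~\ref{lem:real}(c).

\emph{Universes.} Put $R_{\U_i}(A,X)=\Corr(A,X)$. This is the graph of $A\mapsto|A|$, which is a realisation by Lemma~\ref{lem:real}(d). By construction, the terms of this type are the types of level $i$ of $\mathcal R$.

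\emph{Identity types.} Elements $r:R(a,x)$ and $r':R(a',x')$ give paths $\bar r:\rho a=x$ and $\bar r':\rho a'=x'$. For $e:\Tm\Id(a,a')$ and $q:x=x'$ put
\[
R_{\Id}(e,q)=\big(\bar r^{-1}\cdot\theta e\cdot\bar r'=q\big).
\]
This is a correspondence by Lemma~\ref{lem:real}(b). When $(a',x',r')$ is $(a,x,r)$, the path $\theta(\refl)=\refl$ gives an element of $R_{\Id}(\refl,\refl)$, which interprets reflexivity.

For the eliminator, fix $(a,x,r)$. Let $L$ be the fibrant type of tuples $(a',x',r',e,q,h)$ with $h:R_{\Id}(e,q)$, and let $l_0:L$ be given by reflexivity. Suppose we are given a motive with relation $R_C$, and a method $(d,d',d'')$. We need a section of the definable family
\[
P(a',x',r',e,q,h)=R_C\big(\mathsf J(d,e),\mathsf J(d',q)\big)
\]
whose value at $l_0$ is strictly $d''$. The type $L$ is equivalent to $\Tm(\Sigma a'.\Id(a,a'))$, which has the unit type as a realisation. By (R), evaluation $\Pi_LP\to Pl_0$ is therefore a weak equivalence. It is also a fibration, because $l_0$ is a monomorphism. So it has a strict section.

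\emph{Natural numbers.} Choose a trivial fibration $S\to\Tm\Nat\times_NN'$ from a cofibrant algebra. The map $S\to\Tm\Nat\times N'$ is a fibration, since $N$ is a presheaf of sets. We let $R_\Nat$ classify it. It is the graph of $\eta$, and the algebra structure of $S$ interprets zero and successor.

Given a motive and methods, consider the definable family over $S$ that relates the results of the two eliminators. By their computation rules, the third components of the methods are operations $p_0,p_s$ on this family $P$. The projection $S\to\Tm\Nat$ is an equivalence of algebras. So by (R), $P$ and its operations extend to $N$, and Lemma~\ref{lem:ind} gives an element of $\Sec(P)$ by restriction. Lemma~\ref{lem:strict} turns it into the third component of the eliminator, with strict computation rules.

\emph{Axioms.} The types of function extensionality and univalence are provably propositions. So their realisations are propositions, and any two interpretations of them are related. We treat the additional axioms in order. Suppose that those before $k:A$ have been interpreted. By initiality, $A$ then has an interpretation $(A,X,R)$ in $\mathcal R$. Choose a global element $(x,r)$ of the contractible type $\Sigma_xR(k,x)$. Interpret $k$ by $x$ in $\mathcal G(\M)$, and by $(k,x,r)$ in $\mathcal R$.
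\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M$ be the initial model of \HoTT. By initiality there is a morphism $\M\to\mathcal R$. Its composite with the first projection is the identity. Its composite with the second is the inclusion into \Clo\ followed by the interpretation in $\mathcal G(\M)$. So we have a correspondence $R_A$ between $A$ and $\den A$.

The term $t$ gives a global element $\den t$ of $\den A$. Realisations are objectwise surjective on components, and global elements are points at the terminal stage. Hence there are a closed term $t^\circ:A$ of \HoTT\ and a global element $r$ of $R_A(t^\circ,\den t)$.

Now let $x:A\vdash B$ be a family of \HoTT. Then $R_B(r)$ is a correspondence between $B[t^\circ/x]$ and $\den{B[t/x]}$. A term of $B[t/x]$ gives a global element of the latter, and the same surjectivity argument gives a closed term of $B[t^\circ/x]$.
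\end{proof}

\section{The scope of the theorem}
\label{sec:scope}

The additional axioms of Section~\ref{sec:syntax} concern clock-free types only. Some important axioms can be assumed for types with clocks as well. By \emph{postulating pushouts} we mean adding, for each span, a cocone with the universal property with respect to types of every level, and closing the universes under this operation. Its computation rules are propositional. Truncations and set quotients can then be constructed (Rijke 2017).

\begin{proposition}
Theorem~\ref{thm:main} remains true if pushouts are postulated both in \HoTT\ and for all types and universes of \Clo. The same holds for propositional resizing, which in \Clo\ says that every proposition in $\U_{i,\Delta}$ is equivalent to one in $\U_{0,\Delta}$.
\end{proposition}

\begin{proof}
If $\M$ has pushouts, then by Lemma~\ref{lem:real} so does $\mathbf D_i$, and the inclusions into $\mathbf D_j$ preserve them. So $[I_c\op,\mathbf D_i]$ has pushouts, computed pointwise. They are preserved by these inclusions and by restriction along any $c'\to c$, which is precomposition with a map of posets. Thus, for a span in $G_i$, the type of universal cocones is inhabited at every stage. It is a proposition by univalence, so it has a section. The argument of Proposition~\ref{prop:codes}, with $W$ the family of spans, gives closure of $\mathcal U_{i,\chi}$.

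If $\M$ has resizing, then every definable proposition lies in $D_0$, so every admissible proposition is $0$-admissible. The same argument, with $W$ the family of propositions in $\mathcal U_{i,\chi}$, places these in $\mathcal U_{0,\chi}$.

In \HoTT, both postulates can be stated as lists of axioms whose types are propositions. So in Proposition~\ref{prop:relation} they are treated like univalence.
\end{proof}

One might hope for more than Theorem~\ref{thm:main}, namely that every closed type of \Clo\ is equivalent, within \Clo, to a type of \HoTT. This would be part of a weak equivalence of theories in the sense of Kapulkin and Lumsdaine (2018). It fails, because the axioms do not determine how much time a tick takes.

\begin{proposition}
Suppose that there are no additional axioms. The closed type
\[
W=\forall\kappa.\big(\later^\kappa\mathbf 0\to\Sigma(X:\U_{0,\{\kappa\}}).\mathsf{isProp}\,X\big)
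\]
lies in $\U_{1,\emptyset}$, but \Clo\ does not prove it equivalent to any type of \HoTT.
\end{proposition}

\begin{proof}
Let $\M$ be the initial model of \HoTT\ with excluded middle. This theory is consistent (Kapulkin and Lumsdaine 2020). Let $c$ be the terminal stage. By (\ref{eq:later}), the subobject of $\Clk$ on which $\later^\kappa\mathbf 0$ holds is $y(c+0)$. So $\den W_c$ is the type of propositions in $D_0$, which realises a type with two elements.

Now repeat Section~\ref{sec:later}, giving the new clocks the time $\delta(\lambda)+2$. Then $y^-(c)$ and $c^-$ lower the time by two, and the condition in (\ref{eq:later}) becomes $\delta(\lambda)>1$. The induction for (A3) has base cases $0$ and $1$ and passes from $n$ to $n+2$. The other proofs are unchanged, so we get a second model satisfying Proposition~\ref{prop:relation}. In it, $\later^\kappa\mathbf 0$ defines the subobject $y(c+1)$. By the proof of Lemma~\ref{lem:spine}, $\den W_c$ now realises the type of pairs of propositions $P_0,P_1$ with $P_1\to P_0$, which has three elements.

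A closed type $A$ of \HoTT\ is interpreted as $|A|$ in both models. An equivalence $W\simeq A$ would therefore make the realisations of these two finite types equivalent. By Lemma~\ref{lem:real}, the types themselves would be provably equivalent in $\M$, contradicting consistency.
\end{proof}

Our theorem does not cover judgemental unfolding of fixed points. It also does not cover the principle of Kristensen et al.\ (2022) that clock quantification commutes with higher inductive types, which already fails for propositional truncation in the standard presheaf model (M{\o}gelberg 2025). We leave the conservativity of these two extensions open.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ahrens, B., Capriotti, P. and Spadotti, R. (2015). Non-wellfounded trees in homotopy type theory. \emph{TLCA}.
\item Annenkov, D., Capriotti, P., Kraus, N. and Sattler, C. (2023). Two-level type theory and applications. \emph{Mathematical Structures in Computer Science} 33.
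\item Atkey, R. and McBride, C. (2013). Productive coprogramming with guarded recursion. \emph{ICFP}.
\item Awodey, S., Gambino, N. and Sojakova, K. (2017). Homotopy-initial algebras in type theory. \emph{Journal of the ACM} 63.
\item Bahr, P., Grathwohl, H. B. and M{\o}gelberg, R. E. (2017). The clocks are ticking: no more delays! \emph{LICS}.
\item Birkedal, L., Bizjak, A., Clouston, R., Grathwohl, H. B., Spitters, B. and Vezzosi, A. (2016). Guarded cubical type theory: path equality for guarded recursion. \emph{CSL}.
\item Birkedal, L., M{\o}gelberg, R. E., Schwinghammer, J. and St{\o}vring, K. (2012). First steps in synthetic guarded domain theory: step-indexing in the topos of trees. \emph{Logical Methods in Computer Science} 8(4).
\item Bizjak, A., Grathwohl, H. B., Clouston, R., M{\o}gelberg, R. E. and Birkedal, L. (2016). Guarded dependent type theory with coinductive types. \emph{FoSSaCS}.
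\item Bizjak, A. and M{\o}gelberg, R. E. (2020). Denotational semantics for guarded dependent type theory. \emph{Mathematical Structures in Computer Science} 30. arXiv:1802.03744.
\item Bocquet, R. (2023). Strict Rezk completions of models of HoTT and homotopy canonicity. Preprint.
\item Cavallo, E. and Sattler, C. (2026). Eliminating reversals from cubical type theories. \emph{LICS}. arXiv:2605.15080.
\item Cherradi, E. M. (2022). Interpreting type theory in a quasicategory: a Yoneda approach. Preprint.
\item Gepner, D., Haugseng, R. and Nikolaus, T. (2017). Lax colimits and free fibrations in $\infty$-categories. \emph{Documenta Mathematica} 22.
\item Gratzer, D. (2025). A modal deconstruction of L\"ob induction. \emph{POPL}.
\item Hofmann, M. (1999). Semantical analysis of higher-order abstract syntax. \emph{LICS}.
\item Jaber, G., Tabareau, N. and Sozeau, M. (2012). Extending type theory with forcing. \emph{LICS}.
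\item Kapulkin, K. and Lumsdaine, P. L. (2018). The homotopy theory of type theories. \emph{Advances in Mathematics} 337.
\item Kapulkin, K. and Lumsdaine, P. L. (2020). The law of excluded middle in the simplicial model of type theory. \emph{Theory and Applications of Categories} 35.
\item Kapulkin, K. and Lumsdaine, P. L. (2021). The simplicial model of univalent foundations (after Voevodsky). \emph{Journal of the European Mathematical Society} 23.
\item Kristensen, M. B., M{\o}gelberg, R. E. and Vezzosi, A. (2022). Greatest HITs: higher inductive types in coinductive definitions via induction under clocks. \emph{LICS}.
\item Mannaa, B., M{\o}gelberg, R. E. and Veltri, N. (2020). Ticking clocks as dependent right adjoints: denotational semantics for clocked type theory. \emph{Logical Methods in Computer Science} 16(4).
\item Martini, L. (2021). Yoneda's lemma for internal higher categories. Preprint.
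\item Martini, L. and Wolf, S. (2024). Colimits and cocompletions in internal higher category theory. \emph{Higher Structures} 8.
\item Maruyama, Y. (2026). Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624.
\item M{\o}gelberg, R. E. (2025). Multi-clocked guarded recursion beyond $\omega$. \emph{TYPES 2025}. arXiv:2512.11361.
\item Nakano, H. (2000). A modality for recursion. \emph{LICS}.
\item Palombi, D. and Sterling, J. (2022). Classifying topoi in synthetic guarded domain theory. \emph{MFPS}. arXiv:2210.04636.
\item Petrowitsch, M. (2026). Homotopy type theory as the internal language of elementary $\infty$-toposes. arXiv:2612.10708.
\item Rijke, E. (2017). The join construction. Preprint.
\item Rijke, E., Shulman, M. and Spitters, B. (2020). Modalities in homotopy type theory. \emph{Logical Methods in Computer Science} 16(1).
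\item Shulman, M. (2015). Univalence for inverse diagrams and homotopy canonicity. \emph{Mathematical Structures in Computer Science} 25.
\item Shulman, M. (2019). All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.
\item Tabareau, N., Tanter, \'E. and Sozeau, M. (2018). Equivalences for free: univalent parametricity for effective transport. \emph{ICFP}.
\item Univalent Foundations Program (2013). \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study.
\end{list}

\end{document}
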